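\documentclass[12pt]{article}
\usepackage[total={7in, 9.2in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremIntro}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\GL}{GL}

\title{The equivariant Ehrhart theory of smooth polytopes}
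\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stapledon's Effectiveness Conjecture predicted that the equivariant $H^*$-series of a lattice polytope is effective whenever it is a polynomial. The recent counterexamples are all singular. We decide the conjecture for smooth polytopes, for every finite group except the non-cyclic elementary abelian $2$-groups. It is true for the group of order two. It is false for every group containing an element of order greater than two, and in that case a character value of a coefficient can exceed the dimension of that coefficient by an arbitrarily large factor. In particular, a cyclic group satisfies the conjecture for all smooth polytopes if and only if its order is at most two.
\end{abstract}

\tableofcontents

\section{Introduction}

When a finite group $G$ acts on a lattice polytope $P$, the lattice points of each dilate of $P$ span a permutation representation. Stapledon \cite{Sta11} encoded these representations in the \emph{equivariant $H^*$-series} $\varphi[t]$, whose coefficients $\varphi_i$ are virtual characters of dimension $h^*_i$. His \emph{Effectiveness Conjecture} was an equivariant form of Stanley's theorem that $h^*_i\ge0$: if $\varphi[t]$ is a polynomial, then each $\varphi_i$ should be a true character. Chalmers \cite{Cha26}, Clarke \cite{Cla26} and Ziegler \cite{Zie26} have disproved it. Their polytopes define singular toric varieties, so the conjecture remained open for smooth projective toric varieties. That is the case we treat here.

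\medskip\noindent\textbf{Brief setup.}
A lattice polytope is \emph{smooth} if the primitive edge directions at each vertex form a lattice basis. The value $\varphi[t](g)$ is the product of $\det(I-tg)$ and the Ehrhart series of the fixed polytope $P^g$. If $\varphi[t]$ is effective, then $|\varphi_i(g)|\le h^*_i$ for all $i$ and $g$.

\medskip\noindent\textbf{Counterexamples.}
Our main result is that smoothness and polynomiality do not imply this inequality, even up to a constant factor.

\begin{theoremIntro}[Theorem~\ref{thm:main}]
Let $G$ be a finite group with an element of order greater than two, and let $C\ge1$. There is a smooth polytope with a faithful action of $G$ such that $\varphi[t]$ is a polynomial and $|\varphi_i(g)|>C\,h^*_i$ for some $i$ and some $g\in G$.
\end{theoremIntro}

The counterexamples of Clarke and Ziegler use the group of order two. For this group, smoothness restores the conjecture.

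\begin{theoremIntro}[Theorem~\ref{thm:two}]
If $P$ is smooth and $|G|=2$, then $\varphi[t]$ is a polynomial if and only if it is effective.
\end{theoremIntro}

The two theorems decide the smooth case for every finite group other than $(\ZZ/2)^m$ with $m\ge2$. For those groups we prove the inequality $|\varphi_i(g)|\le h_i^*$, but we leave effectiveness open.

\medskip\noindent\textbf{Overview and results.}
Section~\ref{sec:setup} fixes notation and Section~\ref{sec:known} describes earlier work. In Section~\ref{sec:main} we state both theorems, prove the one for order two, and derive the resulting classifications. Section~\ref{sec:examples} illustrates the cancellation that separates the two cases. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. We first build a singular limiting object for which the inequality fails by an exponential factor. The main difficulty is then to smooth it, because polynomiality is an exact arithmetic condition that a small perturbation destroys. We recover it by cutting off a large number of corners. Section~\ref{sec:questions} lists the remaining problems.

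\section{Setup}\label{sec:setup}

\subsection{Setup for equivariant Ehrhart theory}

Let $P$ be a $d$-dimensional lattice polytope at height one in $\ZZ^{d+1}$, preserved by a finite group $G\subseteq\GL_{d+1}(\ZZ)$. Write $L_g(k)$ for the number of $g$-fixed lattice points of $kP$. The series $\varphi[t]=\sum_i\varphi_it^i$ is determined by
\begin{equation}\label{eq:phi}
\varphi[t](g)=\det(I-tg)\sum_{k\ge0}L_g(k)t^k ,
\end{equation}
and $\varphi_i(1)=h^*_i$. It is \emph{effective} if each $\varphi_i$ is the character of a representation, in which case it is a polynomial.

\begin{conjecture}[Effectiveness Conjecture {\cite[Conjecture~1.2]{Sta23}}]\label{conj:eff}
A polynomial equivariant $H^*$-series is effective.
\end{conjecture}

The sum in \eqref{eq:phi} is a rational function. Its pole at $t=1$ has order $\dim P^g+1$, which is the multiplicity of the eigenvalue $1$ of $g$. So if none of these sums has any other pole, then $\varphi[t]$ is a polynomial.

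\subsection{Smooth families}\label{sec:families}

Let $b=(b_1,\dots,b_c)$ be variables. We always write $k=b_1+\dots+b_c$, and $\sum_b$ denotes a sum over $\ZZ^c_{\ge0}$. A \emph{family} $Z$ consists of polytopes $Z_1,\dots,Z_c\subseteq\RR^R$, called its \emph{members}, and we put $Z(b)=\sum_ib_iZ_i$. The \emph{volume polynomial} $\vol Z(b)$ is a form of degree $R$ with nonnegative coefficients. If the members are lattice polytopes, then the number $L_Z(b)$ of lattice points of $Z(b)$ is a polynomial in $b$ with rational coefficients. Its degree is at most $R$ and its part of degree $R$ is $\vol Z(b)$ \cite{McM77}.

We call $Z$ \emph{smooth} if its members are smooth $R$-dimensional lattice polytopes with the same normal fan. Its \emph{Cayley polytope}
\[
\{(b,y)\colon b\ge0,\ k=1,\ y\in Z(b)\}
\]
is then smooth. Indeed, the edges at a vertex of $Z_i$ are the $R$ edges of $Z_i$ and the $c-1$ edges to the corresponding vertices of the other members, and their directions form a basis.

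\medskip\noindent\textbf{Approximation.}
Every volume polynomial is a limit of positive multiples of polynomials $L_Z$ with $Z$ smooth. To see this, replace the members by nearby rational polytopes $Z_i$. By projective toric resolution \cite[Section~11.1]{CLS}, there is a smooth polytope $S$ whose normal fan refines that of every $Z_i$. Now take the members $aZ_i+S$ with $a$ large and divisible. We can keep equal members equal throughout.

\medskip\noindent\textbf{Chiselling.}
Fix a vertex of a smooth family. Let $x_1,\dots,x_R$ be the coordinates centred there and given by the primitive edge directions. To \emph{chisel} the vertex at \emph{depth} $a$, where $a$ is a linear form in $b$ with positive integer coefficients, is to impose $x_1+\dots+x_R\ge a$. The result is a smooth family if, in each member, $a$ is smaller than the lattice lengths of the edges at that vertex \cite{CLNP}. The operation removes $\binom{a+R-1}{R}$ lattice points. By repeating it we can chisel several vertices, removing disjoint sets, provided that the depths at the two ends of each edge sum to less than its length.

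\subsection{Eulerian polynomials}

Define $A_0=A_1=1$, $A_2=1+\tau$, and so on, by
\begin{equation}\label{eq:egf}
\sum_{j\ge0}A_j(\tau)\frac{s^j}{j!}=\frac{\tau-1}{\tau-e^{s(\tau-1)}}.
\end{equation}
These polynomials have nonnegative coefficients, with $A_j(0)=1$, $A_j'(0)\le2^j$ and $A_j(1)=j!$. They satisfy $E_j(t):=\sum_{i\ge0}i^jt^i=t^jA_j(1/t)/(1-t)^{j+1}$. For a form $w=\sum_\alpha w_\alpha b^\alpha$ of degree $R$, put $H[w](\tau)=\sum_\alpha w_\alpha\prod_iA_{\alpha_i}(\tau)$. Then
\begin{equation}\label{eq:H}
\sum_bw(b)t^k=\frac{t^R\,H[w](1/t)}{(1-t)^{c+R}},
\end{equation}
and $H$ is multiplicative on forms in disjoint sets of variables.

\begin{lemma}\label{lem:H}
We have the following.
\begin{enumerate}[label=(\alph*)]
\item If $w$ has degree $R$ and nonnegative coefficients, then $H[b_iw](\rho)\le(R+1)H[w](\rho)$ for $0\le\rho\le1$.
\item The polynomial $K_{n,c}:=c^{-n}H[(b_1+\dots+b_c)^n]$ satisfies $|K_{n,c}(\tau)-1|\le e^{n^2/c}-1$ for $|\tau|\le1$.
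\item If $c\ge n\ge1$, then every polynomial of degree less than $n$ is $H[w]$ for some form $w$ of degree $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The recurrence $A_{j+1}=(1+j\tau)A_j+\tau(1-\tau)A_j'$ gives $A_{j+1}(\rho)\le(j+1)A_j(\rho)$.

(b) The coefficients are nonnegative, $K_{n,c}(0)=1$ and $K_{n,c}(1)=c^{-n}n!\binom{c+n-1}{n}\le e^{n^2/c}$.

(c) For $1\le j\le n$ we have $H[b_1^jb_2\cdots b_{n-j+1}]=A_j$, which has degree $j-1$.
\end{proof}

\section{Known cases}\label{sec:known}

Conjecture~\ref{conj:eff} holds for polygons and simplices \cite{Sta11}, and for polytopes with an invariant lattice triangulation \cite{Sta23}. Among smooth polytopes, it is known for the cube \cite{Sta11} and the permutahedron \cite{ASVM} under the symmetric group. None of the three known constructions of counterexamples is smooth. The lattice points of Clarke's polytopes do not generate the lattice, and the polytopes of Chalmers and Ziegler are not simple; see \cite[Sections~5 and~9]{Cla26}.

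We use Clarke's criterion for $G=\langle\sigma\rangle$ of order two. Let $d_-$ be the multiplicity of the eigenvalue $-1$ of $\sigma$. An invariant face $F$ is \emph{$\sigma$-odd} if its lattice points generate a group with no fixed element of odd height. It is \emph{obstructing} if also $\dim F^\sigma\ge d_-$. Let $X$ be the toric variety of $P$, and let $X_-\subseteq X$ be the common zero set of the invariant degree-one elements of the Ehrhart ring.

\begin{theorem}[{\cite[Theorem~4.2 and Lemma~7.3(c)]{Cla26}}]\label{thm:clarke}
The dimension of $X_-$ is the maximum of $\dim F^\sigma$ over the $\sigma$-odd faces, and $X_-$ is empty if there are none. The Ehrhart ring has a $\sigma$-stable linear system of parameters isomorphic to $\CC^{d+1}$ as a representation exactly when no face is obstructing. When this happens, $\varphi[t]$ is effective.
\end{theorem}

Our construction also borrows several ideas. Ziegler \cite{Zie26} cancels a pole of one factor of a free join against a zero of the $h^*$-polynomial of the other, and our limiting object is a version of this. Ferroni \cite{Fer26} used Cayley polytopes to obtain smooth polytopes with unusual top $h^*$-coefficients, and the family in Proposition~\ref{prop:zero} is related to his. Chiselling was used to control Ehrhart coefficients by Castillo, Liu, Nill and Paffenholz \cite{CLNP}, following Bruns. The finite differences in Proposition~\ref{prop:smooth} are the classical device from the easier Waring problem \cite{Wri34}.

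\section{Effectiveness for smooth polytopes}\label{sec:main}

We begin with order two, where smoothness prevents the leading periodic terms from cancelling.

\begin{theorem}[Order two]\label{thm:two}
Let $P$ be smooth and let $G=\langle\sigma\rangle$ have order two. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\varphi[t]$ is a polynomial;
\item $P$ has no obstructing face;
\item $\varphi[t]$ is effective.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:clarke}, only (i)$\Rightarrow$(ii) needs proof. The variety $X$ is smooth, its polarisation $\mathcal L$ is very ample, and $\mathcal L^k$ has no higher cohomology for $k\ge0$. On each component $F$ of the fixed locus, $\sigma$ acts on $\mathcal L$ by a sign $\eps_F$ and on the normal bundle by $-1$. The components with $\eps_F=-1$ make up $X_-$. The holomorphic Lefschetz formula \cite[Theorem~4.6]{AS68} gives
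\[
L_\sigma(k)=\sum_F\eps_F^k\int_Fe^{kc_1(\mathcal L)}\operatorname{td}(F)\prod_j\frac1{1+e^{-x_j}},
\]
where the $x_j$ are the Chern roots of the normal bundle. Each integral is a polynomial in $k$ of degree $\dim F$, with positive leading coefficient $2^{-\operatorname{codim}F}\deg_{\mathcal L}(F)/(\dim F)!$. So if $X_-$ is nonempty, then $\sum_kL_\sigma(k)t^k$ has a pole of order exactly $\dim X_-+1$ at $t=-1$. By \eqref{eq:phi}, polynomiality forces $\dim X_-<d_-$. By Theorem~\ref{thm:clarke}, no face is obstructing.
\end{proof}

We now state the main result, whose proof is in Section~\ref{sec:proof}.

\begin{theorem}[Smooth counterexamples]\label{thm:main}
Let $G$ be a finite group with an element of order greater than two, and let $C\ge1$. There is a smooth polytope $P$ with a faithful action of $G$ such that $\varphi[t]$ is a polynomial and $|\varphi_i(g)|>C\,h_i^*$ for some $i$ and some $g\in G$. In particular, $\varphi[t]$ is not effective.
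\end{theorem}

\begin{corollary}\label{cor:cyclic}
For a cyclic group $G$, Conjecture~\ref{conj:eff} holds for all smooth $G$-invariant polytopes if and only if $|G|\le2$.
\end{corollary}

\begin{corollary}\label{cor:bound}
For a finite group $G$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item every element of $G$ has order at most two;
\item every smooth $G$-invariant polytope with polynomial $\varphi[t]$ satisfies $|\varphi_i(g)|\le h^*_i$ for all $i$ and $g$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of both corollaries]
Apply Theorem~\ref{thm:two} to each subgroup of order two. If $G$ has an element of larger order, apply Theorem~\ref{thm:main}.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Group & Status & Reference\\
\midrule
order two & holds & Theorem~\ref{thm:two}\\
$(\ZZ/2)^m$ with $m\ge2$ & open; holds on each cyclic subgroup & Theorem~\ref{thm:two}\\
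any other nontrivial group & fails & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Conjecture~\ref{conj:eff} for smooth polytopes.}
\end{table}

\section{An example}\label{sec:examples}

For an element of higher order, the normal eigenvalues in the Lefschetz formula need not be real. Contributions of different fixed components can then cancel.

\begin{example}[Period collapse in a smooth polytope]
Obtain $Q$ from $[0,3]^5$ by chiselling the origin at depth one and the opposite vertex at depth two. The polytope
\[
P=\{(y,x)\in Q\times\RR^3_{\ge0}\colon x_1+x_2+x_3=y_1+3\}
\]
is smooth of dimension seven. Let $g$ rotate $x_1,x_2,x_3$. Then $P^g$ has two non-lattice vertices, and
\[
L_g(k)=\frac13\sum_{\xi^3=1}\ \sum_{y\in kQ\cap\ZZ^5}\xi^{y_1}.
\]
Put $U(z)=(z-1)^{-1}(1-z^{-1})^{-4}$. By \eqref{eq:corner} below, for $\xi\ne1$ the two corners contribute the non-polynomial terms $-\xi^kU(\xi)$ and $-\xi^kU(\bar\xi)$ to the inner sum. Since $U(\xi)$ is purely imaginary, these cancel and $L_g$ is a polynomial.
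\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $G$ with an element of order greater than two, and put $D=|G|$. Our polytope is the Cayley polytope of a product $Y\times Z$ of smooth families, with $G$ acting only on $Y$. Section~\ref{sec:Y} constructs $Y$. Sections~\ref{sec:zero} and~\ref{sec:Z} construct $Z$, and Section~\ref{sec:final} estimates the resulting characters.

\subsection{Corners that cancel}\label{sec:Y}

Here we use five variables $b_0,v,v',p,p'$, with sum $k$.

\begin{proposition}\label{prop:Y}
There are a prime $r$, a positive integer $M$, and a smooth family $Y$ whose members are invariant under a faithful linear action of $G$, with the following property. The number of $g$-fixed lattice points of $Y(b)$ is
\[
N_g=N_g^0+J_g(v)-J_g(v')+J_g(p)-J_g(p'),\qquad
J_g(j)=\sum_{\zeta^r=1,\ \zeta\ne1}\zeta^jJ_{g,\zeta}(Mk+j).
\]
Here $N^0_g$ is a polynomial in $b$, and the $J_{g,\zeta}$ are univariate polynomials of degree less than $D$. They vanish for $g=1$, and at least one of them is nonzero.
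\end{proposition}

\begin{proof}
If $D$ has an odd prime factor, let $r=m$ be such a prime. Otherwise $G$ has an element of order four, and we let $r=2$ and $m=4$. Write the exponent of $G$ as $m\nu$. We will define a smooth family $Q$ and an integral linear form $\ell$ that is positive on its members. Then
\[
Y(b)=\Big\{(y,x)\in Q(b)\times\RR^G_{\ge0}\colon\sum_hx_h=\nu\ell(y)\Big\}
\]
is a smooth family in the lattice defined by the displayed equation, and $G$ acts by permuting the $x_h$.

Let $g$ have order $o$, and put $m_g=o/\gcd(o,\nu)$. This number divides $m$, and equals $m$ for some $g$. There are fixed lattice points over $y$ only if $m_g$ divides $\ell=\ell(y)$, and then there are $f_g(\ell)=\binom{(\nu\ell+D)/o-1}{D/o-1}$ of them. Hence
\begin{equation}\label{eq:Ng}
N_g=\frac1{m_g}\sum_{\xi^{m_g}=1}\big[f_g(z\partial_z)\Sigma(z)\big]_{z=\xi},\qquad\Sigma(z)=\sum_yz^{\ell(y)},
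\end{equation}
where $y$ runs over the lattice points of $Q(b)$. Call a function of $z$ and $b$ \emph{tame at $\xi$} if all its $z$-derivatives at $\xi$, including the zeroth, are polynomials in $b$. Tame terms contribute only to $N_g^0$.

\medskip\noindent\textbf{The contribution of a corner.}
We obtain $Q(b)$ by chiselling $mkQ_0$, for a smooth polytope $Q_0$. Before chiselling, $\Sigma$ is tame at each $m$-th root of unity $\xi$. Indeed, a half-open triangulation writes $\sum_k\Sigma(z)T^k$ as a sum of proper rational functions of $T$ whose denominators are products of factors $1-Tz^{mj}$.

The \emph{slopes} at a vertex are the values of $\ell$ on its primitive edge directions. Each chiselled vertex will have slopes $\eps,\ell_2,\ell_3,\dots$ with $\eps=\pm1$ and $r\mid\ell_i$, and its depth $a$ will be divisible by $m/r$. Let $\ell_0k$ be the value of $\ell$ at the vertex, so that $m\mid\ell_0$. The removed points contribute $z^{\ell_0k}$ times the coefficient of $T^{a-1}$ in
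\[
\frac1{(1-T)(1-Tz^\eps)\prod_{i\ge2}(1-Tz^{\ell_i})}.
\]
After multiplying by $T^{-a}$, this coefficient is minus the sum of the residues at the nonzero poles.

Let $z$ be near $\xi$. Every pole other than $T=z^{-\eps}$ is near a point $T_0$ with $T_0^a=1$ for all $b$. The integral over a small circle around such a $T_0$ is tame, since each derivative at $z=\xi$ is the residue at $T_0$ of $T^{-a}$ times a fixed rational function. For $\xi=1$ this accounts for all the poles. For $\xi\ne1$, the pole $T=z^{-\eps}$ is simple and lies away from the others. So, up to tame terms, the removed points contribute
\begin{equation}\label{eq:corner}
\frac{z^{\ell_0k+\eps a}}{(z^\eps-1)\prod_{i\ge2}(1-z^{\ell_i-\eps})}.
\end{equation}
In both cases below, we translate $Q_0$ by an integer along the first axis to make $\ell$ positive.

\medskip\noindent\textbf{The case of odd $r$.}
Take $Q_0=[0,2]\times[0,4]\times[0,8]\times[0,4]^{r-1}$ and $\ell=y_1+2ry_2-ry_3$. Chisel two vertices at which $y_1,y_2,y_3$ are minimal, at depths $rk+v$ and $rk+p$. Chisel two vertices at which they are maximal, at depths $rk-v'$ and $rk-p'$. The edges are long enough for this. If $\ell=\ell_0k$ at the first pair, then $\ell=(\ell_0+2r)k$ at the second. Put $M=\ell_0+r$ and
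\[
U(z)=\frac1{(z-1)(1-z^{2r-1})(1-z^{-r-1})(1-z^{-1})^{r-1}}.
\]
The denominator has an odd number of factors, and their exponents sum to zero. So $U(1/z)=-U(z)$. By \eqref{eq:corner}, up to tame terms at any $\xi\ne1$,
\[
\Sigma(z)=-U(z)z^{Mk}\big(z^v-z^{v'}+z^p-z^{p'}\big).
\]
Now $[f_g(z\partial_z)Uz^j]_{z=\xi}$ is $\xi^j$ times a polynomial in $j$ with the same leading term as $U(\xi)f_g(j)$. Since $U(\xi)\ne0$ and $r\mid M$, the proposition follows from \eqref{eq:Ng}.

\medskip\noindent\textbf{The case $r=2$.}
Obtain $B$ from $[0,2]^2\times[0,3]$ by chiselling $(0,0,3)$ at depth one, and let $\ell'$ be twice the coordinate sum. The vertices $\alpha=(2,0,0)$ and $\beta=(0,0,2)$ of $B$ have the same value of $\ell'$. Their slopes are $(-2,2,2)$ and $(-2,4,4)$. The corresponding factors in \eqref{eq:corner} are
\[
U_\alpha=\frac1{(1-z^{-3})(1-z)^2},\qquad U_\beta=\frac1{(1-z^{-3})(1-z^3)^2},
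\]
and $U_\alpha+U_\beta$ vanishes at $z=\pm\ii$.

Take $Q_0=4([0,1]^2\times B^D)$, and let $\ell$ be $y_1$ plus the sum of $\ell'$ over the copies of $B$. Chisel the vertices corresponding to $\{(0,0)\}\times\{\alpha,\beta\}^D$, using depth $4k+2v$ for $(\alpha,\dots,\alpha)$ and depth $4k+2v'$ for the others. Do the same on $\{(0,1)\}\times\{\alpha,\beta\}^D$ with $p$ and $p'$. Every edge has length at least $16k$, so this is allowed. All these vertices have the same $\ell_0$. Put $2M=\ell_0+4$, so that $M$ is even.

The terms \eqref{eq:corner} are tame at $-1$. At $\pm\ii$, up to tame terms,
\[
\Sigma(z)=\frac{z^{2Mk}}{1-z}\Big(U_\alpha^D\big(z^{2v}-z^{2v'}+z^{2p}-z^{2p'}\big)+(U_\alpha+U_\beta)^D\big(z^{2v'}+z^{2p'}\big)\Big).
\]
The second summand vanishes to order at least $D>\deg f_g$, so it does not affect \eqref{eq:Ng}. The first gives the required formula. When $m_g=4$, the coefficient of $J_{g,-1}$ in degree $\deg f_g$ is a nonzero multiple of the real part of $U_\alpha(\ii)^D/(1-\ii)=(1-\ii)^{-3D-1}$. This is nonzero because $3D+1$ is odd.
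\end{proof}

From now on, $r$ is this prime and $\Phi(t)=1+t+\dots+t^{r-1}$.

\subsection{A numerator with zeros of high order}\label{sec:zero}

We need a volume polynomial whose numerator vanishes at the roots of $\Phi$ to an order larger than its initial rate of growth.

\begin{proposition}\label{prop:zero}
There are a positive integer $\mu$ and a family with volume polynomial $w$ such that $h=H[w]$ satisfies
\[
h(0)=1,\qquad h'(0)<\mu,\qquad\Phi^{\mu+1}\mid h.
\]
At least $2\mu+2$ members of the family are equal to the same full-dimensional simplex.
\end{proposition}

\begin{proof}
Put $x=4r$ and fix an integer $\mu>2e^{2x}$. Let $\cA=\RR[\tau]/(\Phi^{\mu+1})$, with any norm, and let $\alpha_j=A_j/j!$.

\medskip\noindent\textbf{Step 1.}
Let $m=2(r-1)(\mu+1)$. We claim that, for all large $j$, every $y\in\cA$ can be written as
\begin{equation}\label{eq:window}
y=\sum_{i=0}^{m-1}\beta_i\alpha_{j+i}\qquad\text{with real }\beta_i=O\big((2r)^j\|y\|\big).
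\end{equation}
Put $\kappa(u)=(e^u-1)/u$. For $j\ge1$, the Lipschitz summation formula reads
\[
e^u\alpha_j(e^u)=\sum_{n\in\ZZ}\kappa(u+2\pi\ii n)^{j+1}.
\]
Let $\widetilde\cA$ be the $m$-dimensional algebra of holomorphic jets of order $\mu$ at the points $u_l=2\pi\ii l/r$ with $0<|l|<r$. Sending $f$ to the jets of $e^{-u}(f(u)+f(u-2\pi\ii))$ at $u_1,\dots,u_{r-1}$ defines a linear surjection $\widetilde\cA\to\cA\otimes\CC$. Define $\tilde\alpha_j\in\widetilde\cA$ by keeping the terms of the sum with $n\ge0$ near $u_l$ for $l>0$, and those with $n\le0$ for $l<0$. Then $\tilde\alpha_j$ maps to $\alpha_j$. Near each $u_l$ the term $n=0$ is strictly the largest, so $\kappa^{-j-1}\tilde\alpha_j\to1$.

Since $\kappa(\ii\theta)=e^{\ii\theta/2}\sin(\theta/2)/(\theta/2)$, the values $\kappa(u_l)$ are distinct, their moduli exceed $1/(2r)$, and $\kappa'(u_l)\ne0$. By Hermite interpolation, $\kappa,\dots,\kappa^m$ is a basis of $\widetilde\cA$. The elements $\kappa^{-j}\tilde\alpha_{j+i}$ with $0\le i<m$ converge to this basis, and $\|\kappa^{-j}\|=O((2r)^j)$. Lift $y$ to $\tilde y$ by a fixed linear section, and expand $\kappa^{-j}\tilde y$ in these elements. The real parts of the coefficients satisfy \eqref{eq:window}.

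\medskip\noindent\textbf{Step 2.}
We find a positive, strictly log-concave sequence $\gamma_0,\dots,\gamma_{j_1}$ with
\begin{equation}\label{eq:gamma}
\gamma_0=1,\qquad\gamma_j\le2x^j,\qquad\sum_j\gamma_j\alpha_j=0\ \text{ in }\cA,
\end{equation}
such that $\alpha_0,\dots,\alpha_{j_1}$ span $\cA$.

Lindel\"of's theorem \cite[Theorem~32]{Har49} states that if $f(s)=\sum f_js^j$ continues holomorphically to a neighbourhood of $[0,x]$, then $\sum_jj^{-\delta j}f_jx^j\to f(x)$ as $\delta\to0^+$, where $0^0=1$. It applies to each $\tau$-derivative of \eqref{eq:egf} at a root $\zeta$ of $\Phi$, because $e^{s(\zeta-1)}\ne\zeta$ for $s\ge0$. So $\sum_jj^{-\delta j}x^j\alpha_j$ stays bounded in $\cA$ as $\delta\to0^+$.

Take $j_0$ large, $\delta=j_0^{-2}$ and $\gamma_j=j^{-\delta j}x^j$. Truncate at an index $j_1\ge j_0+m$ beyond which the tail has norm at most one. The remaining sum is bounded independently of $j_0$. By \eqref{eq:window}, we can make it zero by changing each $\gamma_j$ with $j_0\le j<j_0+m$ by $O((2r)^{j_0})$. These terms are at least $x^{j_0}/2$, so their logarithms change by $O(2^{-j_0})$. Before the change, the second difference of $\log\gamma_j$ was at most $-\delta/(j+1)$. Hence strict log-concavity survives for large $j_0$, and \eqref{eq:gamma} holds.

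The polynomial $h_0=\sum_j\gamma_j\alpha_j$ satisfies $h_0(0)\ge1$ and $h_0'(0)\le2e^{2x}<\mu$.

\medskip\noindent\textbf{Step 3.}
We realise a perturbation of $h_0$ by polytopes. Choose $R>j_1$ so large that $\gamma_j(R-j)!$ is still strictly log-concave. By Lemma~\ref{lem:H}(b), $K_{R-j,c}\to1$ as $c\to\infty$. Since the $\alpha_j$ span $\cA$, there are sequences $\gamma'$, tending to $\gamma$ as $c\to\infty$, such that $\gamma_0'=1$ and
\[
h_c:=\sum_j\gamma_j'\alpha_jK_{R-j,c}\quad\text{is divisible by }\Phi^{\mu+1}.
\]
Fix $c\ge2\mu+2$ so large that $h_c'(0)<\mu h_c(0)$ and that $V_j=\gamma_j'c^j(R-j)!/R!$ is log-concave. Put $\theta_j=V_j/V_{j-1}$ for $1\le j\le j_1$, and $\theta_j=0$ for $j_1<j\le R$. Let $\Delta=\conv\{0,e_1,\dots,e_R\}$ and $\Delta'=\conv\{0,\theta_1e_1,\dots,\theta_Re_R\}$. As $\theta_1\ge\dots\ge\theta_R\ge0$, Shephard's formula \cite{She60} gives
\[
R!\vol(b_0\Delta'+a\Delta)=\sum_j\binom Rj\theta_1\cdots\theta_j\,b_0^ja^{R-j}.
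\]
So the family consisting of $\Delta'$ and $c$ copies of $\Delta$ has $H[w]=c^Rh_c/R!$. Rescale it so that $h(0)=1$.
\end{proof}

\subsection{Smoothing without creating poles}\label{sec:Z}

Fix $\mu$, $w$ and $h$ as in Proposition~\ref{prop:zero}, and let $R_0=\deg w$. For an integer $N\ge rD$, put
\[
n_0=(\mu+1+R_0)N+1,\qquad n=r(n_0+3D),\qquad n_1=n-rD,\qquad R=R_0N+n.
\]
From now on, $b$ consists of three groups of variables, and $c$ is their total number.
\begin{enumerate}[label=(\arabic*)]
\item There are $N$ disjoint copies of the variables of $w$. In each copy, choose $2\mu+2$ variables belonging to the repeated simplex. Half of these have \emph{type $p$} and half have \emph{type $p'$}. Let $\bar w$ be the product of the $N$ copies of $w$.
\item There are $\mu N$ variables of \emph{type $v$} and $\mu N$ of \emph{type $v'$}.
\item There are variables $p_0$ of type $p$ and $p_0'$ of type $p'$, and further variables $q_1,\dots,q_{n^3}$. Let $\lambda$ be the sum of all variables in this group.
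\end{enumerate}
Write $v,v',p,p'$ for the sums of the variables of each type. By repeating its members, we regard $Y$ as a family in the variables $b$, and Proposition~\ref{prop:Y} holds as written. Let $\iota$ exchange the variables of types $v$ and $v'$ in pairs. Let $\jmath$ exchange $p_0$ with $p_0'$, and the variables of types $p$ and $p'$ in pairs within each copy. The form $\bar w$ is the volume polynomial of a product family in $\RR^{R_0N}$, whose members in groups (2) and (3) are points. This family is invariant under $\iota$ and $\jmath$.

For a polynomial $F(b)$, put
\[
\Gamma_v[F]=\sum_bF(b)z^vt^k,\qquad\Gamma_p[F]=\sum_bF(b)z^pt^k.
\]
These are rational functions whose denominators are products of powers of $1-t$ and $\varpi:=1-zt$. The exponent of $\varpi$ is at most the number of variables of the relevant type plus the degree of $F$ in those variables. Consider the finite-dimensional algebra
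\[
\cB=\RR[z,t]/\big(\Phi(z)^D,\ \varpi^{n_0+n_1}\big),
\]
in which $t$ and $1-t$ are units. When the exponent of $\varpi$ is at most $n_0+n_1$, let $\Pi_v(F)\in\cB$ be the class of $\varpi^{n_0+n_1}\Gamma_v[F]$, and define $\Pi_p(F)$ similarly. Thus $\Pi_v(F)$ is defined whenever $\deg F\le R$, because $N\ge rD$. Also $\Pi_p(F)$ is defined whenever $F$ has degree at most $R_0N+n_1$ in the variables of type $p$.

\begin{lemma}[Criterion for cancellation]\label{lem:criterion}
Suppose that a polynomial $W$ satisfies
\begin{equation}\label{eq:cancel}
\Pi_v(W-\iota W)+\Pi_p(W-\jmath W)=0.
\end{equation}
Then, for every $g\in G$, the only possible pole of $\sum_bN_g(b)W(b)t^k$ is $t=1$.
\end{lemma}

\begin{proof}
The polynomial $N^0_g$ produces no other pole. Put $\Gamma=\Gamma_v[W-\iota W]+\Gamma_p[W-\jmath W]$. Substituting $\iota b$ or $\jmath b$ for $b$ in the terms involving $J_g(v')$ or $J_g(p')$, we see that the rest of $N_g$ contributes
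\begin{equation}\label{eq:twisted}
\sum_\zeta\big[J_{g,\zeta}(Mt\partial_t+z\partial_z)\,\Gamma\big]_{z=\zeta}.
\end{equation}
By \eqref{eq:cancel}, we have $\Gamma=\Gamma_1+\Phi(z)^D\varpi^{-n_0-n_1}\Gamma_2$ with $\Gamma_1,\Gamma_2\in\RR[z,t,(1-t)^{-1}]$. The operators have order less than $D$, so only $\Gamma_1$ contributes.
\end{proof}

We will use three facts about $\cB$:
\begin{equation}\label{eq:facts}
\cB/(\varpi)\cong\RR[t]/(\Phi(t)^D),\qquad\Phi(t)\in(\varpi,\Phi(z)),\qquad\varpi^D\in(\Phi(t)).
\end{equation}
The first two hold because $z\equiv1/t$ modulo $\varpi$. For the third, $\cB/(\Phi(t),\Phi(z))$ is a product of fields, so the nilpotent element $\varpi$ lies in $(\Phi(t),\Phi(z))$.

\begin{lemma}\label{lem:span}
We have the following.
\begin{enumerate}[label=(\alph*)]
\item $\Pi_v\big((v-v')\lambda^{n-1}\bar w\big)=0$.
\item The elements $\Pi_p(u\bar w)$ span $\cB$, where $u=(p_0^j-p_0'^{\,j})\beta$ with $1\le j\le n_1$, and $\beta$ is a monomial of degree $n-j$ in the $q_i$.
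\end{enumerate}
\end{lemma}

\begin{proof}
(a) Summing over group (2) directly, and over the other variables by \eqref{eq:H}, gives
\begin{equation}\label{eq:Gamma}
\Gamma_v\big[(v-v')\lambda^{n-1}\bar w\big]=\frac{\mu N(z-1)\,t^R}{(1-t)^{c+R+1}}\left(\frac{1-t}{1-zt}\right)^{\mu N+1}h(1/t)^N\,H[\lambda^{n-1}](1/t).
\end{equation}
The factor $h(1/t)^N$ is divisible by $\Phi(t)^{\mu N+N}$. By \eqref{eq:facts} and $N\ge D$, this power lies in $\varpi^{\mu N+1}\cB$, which proves (a).

(b) The series $\Gamma_p[u\bar w]$ is a product over the three groups. Multiply the factor from group (1) by $\varpi^{n_0-1}$ and reduce modulo $\varpi$. Only the monomials of $\bar w$ involving variables of type $p$ alone survive. Such monomials occur, as the simplex is full-dimensional, and the result is a positive constant times a power of $1-t$. So this factor is $\varpi^{1-n_0}$ times a unit. Group (2) contributes a unit. The variables $p_0,p_0'$ contribute $E_j(zt)E_0(t)-E_0(zt)E_j(t)$, which is $\varpi^{-j-1}$ times a unit. By \eqref{eq:H} and Lemma~\ref{lem:H}(c), there are therefore units $\eta_j\in\cB$ such that the span contains
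\begin{equation}\label{eq:elements}
\eta_j\varpi^{n_1-j}f(t)\qquad\text{whenever }1\le j\le n_1\text{ and }\deg f<n-j.
\end{equation}

Let $\cI=\varpi^{n_1-D}\cB$. By \eqref{eq:facts}, the elements $\eta_j\varpi^{n_1-j}$ with $j\le D$ generate $\cI/\varpi^D\cI$ over $\RR[t]$, and hence generate $\cI/\Phi(t)\cI$. Since $\Phi(t)$ is nilpotent, they generate $\cI$. Moreover $\cI$ is annihilated by $\Phi(t)^{n_0+2D}$, which has degree at most $n-D$. So the span of \eqref{eq:elements} contains $\cI$.

Finally, $\varpi^{n_1-j}\cB/\varpi^{n_1-j+1}\cB$ is generated by $\eta_j\varpi^{n_1-j}$ over $\RR[t]/(\Phi^D)$. Since $n-j\ge rD$, the elements \eqref{eq:elements} span each of these quotients. Hence they span $\cB/\cI$ as well.
\end{proof}

Part (a) says that our limiting object has no unwanted poles. Part (b) says that we have enough freedom to remove the poles that appear when it is smoothed.

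\begin{proposition}[Smoothing]\label{prop:smooth}
There is a sequence of smooth families $Z$ in $\RR^R$ such that each $W=L_Z$ satisfies \eqref{eq:cancel}, and positive multiples of these polynomials converge to
\[
W_\infty=(\lambda+v)\lambda^{n-1}\bar w.
\]
\end{proposition}

\begin{proof}
Choose forms $u_1,\dots,u_T$ from Lemma~\ref{lem:span}(b) such that the $\Pi_p(u_i\bar w)$ are a basis of $\cB$. By repeatedly dilating and chiselling a cube, choose a smooth $(n-1)$-dimensional polytope $\Omega$ with at least $nT2^n$ vertices. Let $L_\Omega$ be its Ehrhart polynomial, and write
\[
s(v-v')L_\Omega(s\lambda+3k)=\sum_{j=1}^ns^jF_j(b),\qquad\text{so that}\quad F_n=\vol(\Omega)(v-v')\lambda^{n-1}.
\]
Fix a rational number $0<\eps<1/(4n)$. We construct $Z$ as a product $Z'\times Z''$.

By Section~\ref{sec:families}, there is a smooth family $Z'$ in $\RR^{R_0N}$, invariant under $\iota$ and $\jmath$, such that a positive multiple of $L'=L_{Z'}$ is as close to $\bar w$ as we wish. If it is close enough, then the $\Pi_p(u_iL')$ are still a basis. So there are unique numbers $\gamma_{ij}$ with
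\begin{equation}\label{eq:solve}
\Pi_v(F_jL')+\sum_i\gamma_{ij}\Pi_p(u_iL')=0\qquad(1\le j\le n).
\end{equation}
They are rational because this linear system is defined over $\QQ$. By Lemma~\ref{lem:span}(a), the $\gamma_{in}$ tend to zero as the approximation improves. Fix $Z'$ so that the approximation is within $\eps$ and all $|\gamma_{in}|\le\eps^n$.

Let $s=s_0^n$, where $s_0$ is a sufficiently large and divisible integer. We obtain $Z''$ by chiselling the smooth family
\[
[0,\ s\lambda+3k+sv]\times(s\lambda+3k)\Omega,
\]
using a separate set of $2^n$ vertices for each pair $(i,j)$. Write $u_i=x_1\cdots x_n-\jmath(x_1\cdots x_n)$, where the $x_l$ are variables from group (3), possibly repeated. Put
\[
d_1=\gamma_{ij}\eps^{1-n}s_0^jx_1,\qquad d_l=\eps s_0^jx_l\quad(2\le l\le n),\qquad a_S=n\eps s\lambda+k+\sum_{l\in S}d_l
\]
for $S\subseteq\{1,\dots,n\}$. The coefficient of each $d_l$ is an integer of absolute value at most $\eps s$. So, coefficientwise,
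\[
k\le a_S\le2n\eps s\lambda+k<\tfrac12(s\lambda+3k).
\]
We may therefore chisel one vertex for each $S$, at depth $a_S$ if $n-|S|$ is odd and at depth $\jmath a_S$ if it is even. Taking $n$ finite differences of a polynomial with leading term $a^n/n!$ gives
\[
\sum_S(-1)^{n-|S|}\binom{a_S+n-1}{n}=d_1\cdots d_n=\gamma_{ij}s^jx_1\cdots x_n.
\]
All depths are invariant under $\iota$, and the unchiselled family is invariant under $\jmath$. Hence $L''=L_{Z''}$ satisfies
\[
L''-\iota L''=\sum_js^jF_j,\qquad L''-\jmath L''=\sum_{i,j}\gamma_{ij}s^ju_i.
\]
By \eqref{eq:solve}, the polynomial $W=L'L''$ satisfies \eqref{eq:cancel} exactly.

For large $s_0$ we have $s^{-n}L''=\vol(\Omega)(\lambda+v)\lambda^{n-1}+O(\eps^n)$. The implied constant is independent of $\eps$, since the number of chiselled vertices is fixed. Letting $\eps\to0$ gives the required sequence.
\end{proof}

\subsection{Main proof}\label{sec:final}

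\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $Z$ as in Proposition~\ref{prop:smooth}, let $P$ be the Cayley polytope of $Y\times Z$. It is smooth and $G$ acts faithfully. Let $\Delta_g(t)$ be the determinant of $I-tg$ on the ambient space of $Y$, which does not depend on $N$. Then
\[
\varphi[t](g)=\Delta_g(t)(1-t)^{c+R}\sum_bN_g(b)L_Z(b)t^k.
\]
By Lemma~\ref{lem:criterion}, $\varphi[t]$ is a polynomial.

Suppose that all these polytopes, for all $N$, satisfy $|\varphi_i(g)|\le Ch^*_i$ for all $i$ and $g$. Then $|\varphi[t](g)|\le C\varphi[|t|](1)$ for every $t\in\CC$. With $t=1/\tau$, define the rational function
\[
\Psi_g(\tau)=\frac{(1-t)^{c+R}}{t^R\,(n^3+2)^n}\sum_bN_g(b)W_\infty(b)t^k.
\]
For each $N$, passing to the limit in Proposition~\ref{prop:smooth} gives
\begin{equation}\label{eq:bound}
|\Delta_g(1/\tau)\,\Psi_g(\tau)|\le C\,\big|\Delta_1(1/|\tau|)\,\Psi_1(|\tau|)\big|\qquad(0<|\tau|<1).
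\end{equation}
We show that this fails for large $N$.

Choose $g$ and $\zeta_0$ with $J_{g,\zeta_0}\ne0$, and put $\tau=\rho\zeta_0$. For each root $\zeta$ of $\Phi$, let
\[
\Theta_\zeta=\left|\frac{1-\tau}{\zeta-\tau}\right|^\mu|h(\tau)|.
\]
As $\rho\to0^+$,
\[
\log\Theta_{\zeta_0}-\log h(\rho)=\rho\,(1-\operatorname{Re}\zeta_0)\big(\mu-h'(0)\big)+O(\rho^2).
\]
Since $h'(0)<\mu$, we can fix $0<\rho<1$ with $\Theta_{\zeta_0}>h(\rho)$. Then $h(\tau)\ne0$, and $\Theta_{\zeta_0}>\Theta_\zeta$ for $\zeta\ne\zeta_0$. Now let $N\to\infty$. The numbers $n$ and $R$ have order $N$, while $c$ has order $N^3$.

We first bound the contribution of the polynomial part. By Lemma~\ref{lem:H}(b),
\[
H[W_\infty](\rho)=h(\rho)^N\big(H[\lambda^n]+\mu NH[\lambda^{n-1}]\big)(\rho)=O\big((n^3+2)^nh(\rho)^N\big).
\]
The polynomial $N_g^0$ is a sum of $N^{O(1)}$ monomials in $b$, with bounded degrees and coefficients. By \eqref{eq:H} and Lemma~\ref{lem:H}(a), its contribution to $\Psi_g(\tau)$ has modulus at most $N^{O(1)}h(\rho)^N$. Since $N_1=N_1^0$, the same bound holds for $|\Psi_1(\rho)|$.

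We have $\jmath W_\infty=W_\infty$ and $W_\infty-\iota W_\infty=(v-v')\lambda^{n-1}\bar w$. So the rest of $N_g$ contributes \eqref{eq:twisted}, with $\Gamma$ given by \eqref{eq:Gamma}. The term indexed by $\zeta$ is $J_{g,\zeta}(\partial_\theta)\Gamma(\zeta e^\theta,te^{M\theta})$ at $\theta=0$. By \eqref{eq:Gamma} and Lemma~\ref{lem:H}(b), on a fixed small disc around $\theta=0$ we have
\[
\log\frac{\Gamma(\zeta e^\theta,te^{M\theta})}{\Gamma(\zeta,t)}=-c\log\frac{1-te^{M\theta}}{1-t}+O(N).
\]
Since $N=o(c)$, Cauchy's estimates show that the $i$-th derivative of this ratio at zero is $(1+o(1))\big(cMt/(1-t)\big)^i$. Hence, if $J_{g,\zeta}\ne0$, its leading term dominates. By \eqref{eq:Gamma} again, the contribution of $\zeta$ to $\Psi_g(\tau)$ then has modulus between $N^{-O(1)}\Theta_\zeta^N$ and $N^{O(1)}\Theta_\zeta^N$.

The term indexed by $\zeta_0$ is exponentially larger than all the others. Therefore
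\[
|\Psi_g(\tau)|\ge N^{-O(1)}\Theta_{\zeta_0}^N,\qquad|\Psi_1(\rho)|\le N^{O(1)}h(\rho)^N.
\]
The two determinants in \eqref{eq:bound} are nonzero constants, and $\Theta_{\zeta_0}>h(\rho)$. So \eqref{eq:bound} fails for large $N$, a contradiction.
\end{proof}

\section{Questions}\label{sec:questions}

For the groups not decided above, Corollary~\ref{cor:bound} shows that a smooth counterexample could not be detected on any cyclic subgroup.

\begin{question}[Elementary abelian $2$-groups]
Does Conjecture~\ref{conj:eff} hold for smooth polytopes when $G=(\ZZ/2)^m$ with $m\ge2$?
\end{question}

Our polytopes have very large dimension, which we have not tried to optimise. As Cayley polytopes, they also have no interior lattice points.

\begin{question}[Smaller counterexamples]
What is the least dimension of a smooth counterexample? Is there a smooth reflexive counterexample?
\end{question}

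\end{document}
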